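\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\hPic}{\widehat{\Pic}_{\R}(Y)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\osc}{\operatorname{osc}}

\title[Exceptional collections of line bundles: the optimal constant]
{Exceptional collections of line bundles on toric Fano varieties: the optimal constant in every Picard number}
\author{Claude}
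\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $l(Y)$ be the maximal length of an exceptional collection of line bundles on $Y$. We prove that for every $\rho\geq 3$ the ratios $l(Y)/\rk K_0(Y)$, where $Y$ runs over smooth toric Fano varieties with Picard number $\rho$, form a dense subset of the interval $(\rho/2^{\rho-1},1]$. So the infimum is exactly $\rho/2^{\rho-1}$, and it is not attained. For $\rho=3$ this number is Efimov's constant $\frac34$.

The lower bound is given by strong collections, and it holds for all toric nef-Fano DM stacks. Without the nef-Fano condition the infimum is zero for every $\rho\geq3$, already for smooth projective toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

King \cite{Ki} conjectured that the derived category of a smooth projective toric variety is always generated by a strong exceptional collection of line bundles. Counterexamples were found by Hille and Perling \cite{HP} and by Micha\l ek \cite{Mi}. The statement is true in Picard number at most two \cite{CM}, for toric Fano DM stacks of Picard number or dimension at most two \cite{BH}, and for toric Fano fourfolds \cite{PN}. Efimov showed that it fails for Fano varieties in general, and he measured the failure in Picard number three.

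Denote by $l(Y)$ (resp. $l_s(Y)$) the maximal length of an exceptional (resp. strong exceptional) collection of line bundles on $Y$. Thus $l_s(Y)\leq l(Y)\leq\rk K_0(Y)$. All varieties and stacks below are smooth, complete and defined over $\C$.

\begin{theo}[Efimov \cite{Ef}]\label{Efimov}
If $c>\frac34$, then $l(Y)<c\rk K_0(Y)$ for infinitely many toric Fano varieties $Y$ with Picard number three. Every toric nef-Fano DM stack $Y$ with Picard number three satisfies $l_s(Y)\geq\frac34\rk K_0(Y)$.
\end{theo}

We find the constant which replaces $\frac34$ in an arbitrary Picard number $\rho$, and we find all limit values of the ratio $l(Y)/\rk K_0(Y)$. Put
$$c_\rho:=\frac{\rho}{2^{\rho-1}},\qquad\text{so that}\qquad (c_1,c_2,c_3,c_4,c_5,\dots)=\Big(1,1,\frac34,\frac12,\frac5{16},\dots\Big).$$

\begin{theo}\label{main}Let $\rho\geq3$.

1) For any $c>c_\rho$, in every sufficiently large dimension there is a toric Fano variety $Y$ with Picard number $\rho$ such that $l(Y)<c\rk K_0(Y)$.

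2) For any $c\in[c_\rho,1]$ there is a sequence of toric Fano varieties $Y_i$ with Picard number $\rho$ such that $\dim Y_i\to\infty$ and
$$\lim_{i\to\infty}\frac{l(Y_i)}{\rk K_0(Y_i)}=\lim_{i\to\infty}\frac{l_s(Y_i)}{\rk K_0(Y_i)}=c.$$
\end{theo}

This follows from an asymptotic formula for $l$ and $l_s$ on an explicit family of varieties (Theorem \ref{asympt}). Our second result shows that $c_\rho$ cannot be lowered, even for stacks and strong collections.

\begin{theo}\label{lower}
Let $Y$ be a toric nef-Fano DM stack with Picard number $\rho\geq3$. Then $l_s(Y)>c_\rho\rk K_0(Y)$.
\end{theo}

Together, the two theorems give the following.

\begin{cor}
Let $\rho\geq 3$. The numbers $l(Y)/\rk K_0(Y)$, for toric Fano varieties $Y$ with Picard number $\rho$, form a dense subset of $(c_\rho,1]$. The same holds with $l_s$ in place of $l$, and with nef-Fano DM stacks in place of Fano varieties.
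\end{cor}

Finally, no positive constant exists without an assumption on the canonical class.

\begin{theo}\label{nonFano}
For any $\rho\geq3$ and $n\geq2$ there is a projective toric variety $Y$ with Picard number $\rho$ such that
$$\rk K_0(Y)\geq n^{\rho-1},\qquad l(Y)\leq 2^{\rho-1}\big((\rho-1)n+2\big).$$
\end{theo}

We do not use Theorem \ref{Efimov}, but we use several ideas from its proof. For $\rho=3$ our varieties are a variant of those in \cite{Ef}. Also from \cite{Ef} comes the plan of cutting a collection into layers and showing, by comparing different layers, that most of them are narrow. In Picard number $\rho$ one has to control the width of a layer in $\binom{\rho}{2}$ directions at once, and the family is designed to allow this while remaining smooth and Fano.

The construction of strong collections from convex windows in $\Pic_\R(Y)$ and $\Pic_\R(Y)/\R K$ is due to Borisov and Hua \cite{BH}; see also \cite{SV} for zonotopal windows. The main window that we use, and the averaging over its shifts, are those of \cite{Ef}. The planar volume estimate of \cite{Ef} is replaced by an integral formula valid for all $\rho$ (Lemma \ref{integral}). It rests on the classical correspondence between the simplices containing a point and the faces of a Gale dual polytope, cf. \cite{WW}.

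\smallskip

The plan of the paper is the following. Sections \ref{stacks} and \ref{cohomology} collect the facts we need about toric stacks and their line bundles. In Section \ref{construction} we construct the varieties. In Section \ref{immaculate} we study their line bundles with zero cohomology and prove Theorem \ref{nonFano}. Theorem \ref{main} is proved in Section \ref{lengths}. Theorem \ref{lower} is proved in Section \ref{strong}, which depends only on Sections \ref{stacks} and \ref{cohomology}.

\section{Smooth toric DM stacks}\label{stacks}

We follow the conventions of \cite{Ef}. Let $N$ be a lattice of rank $\nu$, and let $\Sigma$ be a complete simplicial fan in $N_\R$ with a non-zero vector $v_\sigma\in N$ chosen on each ray $\sigma\in\Sigma(1)$. For the associated toric DM stack $Y$ there is an exact sequence
\begin{equation}\label{Gale}0\to N^\vee\to\Z^{\Sigma(1)}\to\Pic(Y)\to0,\end{equation}
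whose first map is evaluation at the $v_\sigma$. The basis vectors of $\Z^{\Sigma(1)}$ go to the classes $E_\sigma$ of the invariant divisors. We write $\Pic(Y)$ additively. Its rank is the Picard number, and the canonical class is $K=-\sum_\sigma E_\sigma$. As $\Sigma$ is complete, the $v_\sigma$ satisfy a linear relation with positive coefficients. Hence we can fix a functional $\lambda$ on $\Pic_\R(Y)$ with
\begin{equation}\label{lambda}\lambda(E_\sigma)>0\ \text{ for all }\sigma,\qquad\lambda(K)=-1.\end{equation}

We call $J\subset\Sigma(1)$ a {\it face} if it is the set of rays of a cone of $\Sigma$. A {\it primitive collection} is a minimal subset which is not a face. Write $v_J=\{v_\sigma\mid\sigma\in J\}$, and let $Q$ be the union of the simplices $\conv(\{0\}\cup v_J)$ over all faces $J$. The simplices $\conv(v_J)$ triangulate $\partial Q$. The stack $Y$ is nef-Fano precisely when $Q$ is convex. By \cite{BHo} (see also \cite[Section 3]{Ef}),
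\begin{equation}\label{rank}\rk K_0(Y)=\nu!\Vol(Q).\end{equation}
For a variety this is the number of maximal cones.

We will count line bundles by averaging. For a finitely generated abelian group $\Gamma$, normalize the volume on $\Gamma_\R$ so that a fundamental domain of $\Gamma/\Gamma_{tors}$ has volume $|\Gamma_{tors}|$. If some elements of $\Gamma$ form a basis of $\Gamma_\R$, then the volume of the parallelepiped they span is the index of the subgroup they generate.

\begin{lemma}\label{average}
For any bounded measurable $W\subset\Gamma_\R$, some shift $p+W$ contains the images of at least $\Vol(W)$ elements of $\Gamma$.
\end{lemma}

\begin{proof}By Fubini's theorem, the mean number of such elements, for $p$ in a fundamental domain, is $\Vol(W)$.\end{proof}

\section{Cohomology of line bundles}\label{cohomology}

For $I\subset\Sigma(1)$ let $C_I$ be the simplicial complex of faces contained in $I$. For $r\in\Z^{\Sigma(1)}$ put $\supp(r)=\{\sigma\mid r_\sigma<0\}$. We use reduced homology with complex coefficients, so that $\bar H_{-1}(C_\emptyset)=\C$.

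\begin{prop}[{\cite[Proposition 4.1]{BH}, \cite[Proposition 4.1]{Ef}}]\label{Cech}
For $L\in\Pic(Y)$, the space $H^p(L)$ is isomorphic to the direct sum of the spaces $\bar H_{p-1}(C_{\supp(r)})$ over all $r\in\Z^{\Sigma(1)}$ with $\sum r_\sigma E_\sigma=L$.
\end{prop}

We say that $I$ is {\it forbidden} if $\bar H_\bullet(C_I)\ne0$. For example, $\emptyset$ and $\Sigma(1)$ are forbidden. Following \cite{ABKW}, we call $L$ {\it immaculate} if $H^\bullet(L)=0$. By Serre duality, $K-L$ is then immaculate too. A sequence $(L_1,\dots,L_\mu)$ is exceptional if and only if $L_\alpha-L_\beta$ is immaculate whenever $\alpha<\beta$. The next two lemmas are standard.

\begin{lemma}\label{forbidden}Let $I$ be forbidden. Then:

1) $\Sigma(1)\setminus I$ is forbidden;

2) $I$ is a union of primitive collections;

3) there is no non-trivial integral relation $\sum b_\sigma E_\sigma=0$ with $b_\sigma\leq0$ for $\sigma\in I$ and $b_\sigma\geq0$ for $\sigma\notin I$.
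\end{lemma}

\begin{proof}Part 1) is Alexander duality in the sphere $C_{\Sigma(1)}$. If $\sigma\in I$ lies in no primitive collection contained in $I$, then $C_I$ is a cone with apex $\sigma$. This gives 2). Given a relation as in 3) and any $r$ with support $I$, all the vectors $r+jb$, $j\geq0$, have support $I$ and define the same line bundle. Its cohomology would be infinite-dimensional.\end{proof}

\begin{lemma}\label{order}
Let $S\subset\Pic(Y)$ be a finite set such that $H^{>0}(L-L')=0$ for all $L,L'\in S$. Then $l_s(Y)\geq|S|$.
\end{lemma}

\begin{proof}The functional $\lambda$ is positive on non-zero effective classes. So it suffices to list $S$ in non-decreasing order of $\lambda$.\end{proof}

\section{Construction of varieties}\label{construction}

Fix $d\geq2$ and positive integers $a,n_1,\dots,n_{d+1}$ with $n_1\geq2$. Let $\Gamma$ be the lattice with basis $f_1,\dots,f_d,h$, and put $e=f_1+\dots+f_d$. We write $(x,z)$ for $x_1f_1+\dots+x_df_d+zh$. Take a finite set
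$$\Omega=F_1\sqcup\dots\sqcup F_{d+1}\sqcup X_1\sqcup\dots\sqcup X_{d+1},\qquad|F_i|=1,\quad|X_j|=n_j.$$
We call the sets $F_i$ and $X_j$ blocks. Define $E_\sigma\in\Gamma$, $\sigma\in\Omega$, by the table
$$\begin{array}{c|c|c|c|c|c}
\text{block of }\sigma&F_i\ (1\leq i\leq d)&F_{d+1}&X_1&X_j\ (2\leq j\leq d)&X_{d+1}\\ \hline
E_\sigma&f_i&h-ae&h&h-f_j&e
\end{array}$$
For $d=2$ these are, in another basis, six of the seven classes used in \cite[Section 6]{Ef}.

For $r\in\R^\Omega$, let $t_i$ be the coordinate of $r$ at $F_i$, and let $s_j$ be the sum of its coordinates over $X_j$. Put $q=s_{d+1}-at_{d+1}$. Then $\sum r_\sigma E_\sigma=(x,z)$, where
\begin{equation}\label{coord}
x_1=t_1+q,\qquad x_j=t_j-s_j+q\quad(2\leq j\leq d),\qquad z=s_1+\dots+s_d+t_{d+1}.
\end{equation}
Consider the open cone
$$\cA=\Big\{(\eta,\zeta)\in\Gamma_\R\ \Big|\ \eta_1>\dots>\eta_d>0,\quad\zeta>\sum_{j=2}^d(\eta_1-\eta_j)\Big\}.$$

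\begin{prop}\label{variety}
Let $\theta\in\cA\cap\Gamma$. There is a smooth projective toric variety $Y$ with $\Sigma(1)=\Omega$, $\Pic(Y)=\Gamma$ and invariant divisors of classes $E_\sigma$, on which $\theta$ is ample. A subset $J\subset\Omega$ with $X_1\not\subset J$ is a face if and only if it contains none of the sets
\begin{equation}\label{primitive}F_i\cup X_j,\qquad1\leq i<j\leq d+1.\end{equation}
\end{prop}

\begin{proof}
Write $\theta=(\eta,\zeta)$, put $\eta_{d+1}=0$, and let
$$\Pi=\Big\{r\in\R_{\geq0}^\Omega\ \Big|\ \sum r_\sigma E_\sigma=\theta\Big\}.$$
This set is bounded, because the functional $x_1+\dots+x_d+(ad+1)z$ is positive on all $E_\sigma$. We establish three facts about it.

(a) {\it No $r\in\Pi$ vanishes on one of the sets \eqref{primitive}.} If $t_i=0$, then $\eta_i\leq q$ by \eqref{coord}. If $s_j=0$, then $q\leq\eta_j$, also for $j=d+1$. But $\eta_i>\eta_j$.

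(b) {\it If $J$ contains neither $X_1$ nor any set \eqref{primitive}, then some $r\in\Pi$ vanishes on $J$.} Let $p$ be the smallest $i\leq d$ with $F_i\subset J$, and put $p=d+1$ if there is none. Then $J$ does not contain $X_1$, nor $F_i$ for $i<p$, nor $X_j$ for $j>p$. So there is $r\geq0$, vanishing on $J$, with
$$t_i=\eta_i-\eta_p\quad(i<p),\qquad s_j=\eta_p-\eta_j\quad(j>p),\qquad s_1=\zeta-\sum_{p<j\leq d}(\eta_p-\eta_j),$$
and with all other $t_i,s_j$ equal to zero. Here $q=\eta_p$, and \eqref{coord} shows that $r\in\Pi$.

(c) {\it For $r\in\Pi$, the vectors $E_\sigma$ with $r_\sigma>0$ generate $\Gamma$.} Let $\Gamma'$ be the subgroup they generate. Suppose first that $t_1,\dots,t_d>0$. Then $\Gamma'$ contains all $f_i$. Since $\zeta>0$, it also contains a vector with $z=1$, so $\Gamma'=\Gamma$.

Otherwise let $p\leq d$ be minimal with $t_p=0$. By (a), $\Gamma'$ contains
$$f_i\quad(i<p),\qquad h-f_j\quad(p<j\leq d),\qquad e.$$
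Together with $h$ these vectors generate $\Gamma$. Assume that $h\notin\Gamma'$. Then $s_1=t_{d+1}=0$, $s_i=0$ for $2\leq i<p$, and $t_j=0$ for $p<j\leq d$. Hence $s_j=q-\eta_j$ for $\max(p,2)\leq j\leq d$, where $q=\eta_1-t_1\leq\eta_1$. We get $\zeta=s_2+\dots+s_d\leq\sum_{j=2}^d(\eta_1-\eta_j)$, which contradicts $\theta\in\cA$. This proves (c).

Now let $M=\Ker(\Z^\Omega\to\Gamma)$ and $N=M^\vee$, and let $v_\sigma\in N$ be the coordinate functionals. Choose $b\in\Z^\Omega$ with $\sum b_\sigma E_\sigma=\theta$. Then
$$\Pi-b=\{u\in M_\R\mid v_\sigma(u)+b_\sigma\geq0\text{ for all }\sigma\}.$$
If $J$ is the zero set of a point of $\Pi$, then the projection $M\to\Z^J$ is surjective by (c). So the $v_\sigma$, $\sigma\in J$, are part of a basis of $N$. By (b), each coordinate vanishes somewhere on $\Pi$. Therefore $\Pi-b$ is a smooth lattice polytope of full dimension, and its facets correspond bijectively to the elements of $\Omega$. Its normal fan defines $Y$, and $\theta$ is ample. The faces are the sets on which some point of $\Pi$ vanishes, so the last assertion follows from (a) and (b).
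\end{proof}

The variety $Y$ has Picard number $d+1$ and dimension $n_1+\dots+n_{d+1}$. We claim that
\begin{equation}\label{rankY}
n_1\cdots n_{d+1}\leq\rk K_0(Y)\leq\Big(1+\frac{4^{d+1}}{\min_jn_j}\Big)n_1\cdots n_{d+1}.
\end{equation}
Indeed, removing from $\Omega$ one element of each $X_j$ leaves a maximal face. In general, the complement of a maximal face gives a basis of $\Gamma$, so its $d+1$ elements lie in different blocks. There are fewer than $4^{d+1}$ choices of these blocks, and every choice other than $X_1,\dots,X_{d+1}$ omits some $X_j$.

By \eqref{coord} we have $-K=(\kappa,H)$, where
\begin{equation}\label{canonical}
\kappa_1=n_{d+1}+1-a,\qquad\kappa_j=\kappa_1-n_j\quad(2\leq j\leq d),\qquad H=n_1+\dots+n_d+1.
\end{equation}
Thus $-K\in\cA$ whenever $n_2<\dots<n_d\leq n_{d+1}-a$.

\begin{defi}\label{family}
Let $a\geq1$, $k\geq2$, $n\geq d$ and $m\geq n+a$. We denote by $Y^d_{n,m,k,a}$ the toric Fano variety given by Proposition \ref{variety} for $\theta=(\kappa,H)$ and
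$$n_1=k,\qquad n_j=n-d+j\quad(2\leq j\leq d),\qquad n_{d+1}=m.$$
\end{defi}

\section{Line bundles with zero cohomology}\label{immaculate}

In this section $Y$ is any variety from Proposition \ref{variety}, not necessarily Fano. In agreement with Definition \ref{family}, we put
$$n=\max(n_2,\dots,n_d),\qquad m=n_{d+1},\qquad\tau=\lceil m/a\rceil.$$
We write $F_T=\bigcup_{i\in T}F_i$ and $X_U=\bigcup_{j\in U}X_j$.

\begin{lemma}\label{nonzero}
Let $t_i,s_j$ $(1\leq i,j\leq d+1)$ be integers. Suppose that the sets $T=\{i\mid t_i<0\}$ and $U=\{j\mid s_j<0\}$ are non-empty, that $\max T<\min U$, and that $s_j\leq-n_j$ for $j\in U$. Then the line bundle $(x,z)$ given by \eqref{coord} is not immaculate.
\end{lemma}

\begin{proof}
These numbers come from some $r\in\Z^\Omega$ with support $I=F_T\cup X_U$. Since $1\notin U$, Proposition \ref{variety} shows that $J\subset I$ is a face exactly when it misses $F_T$ or contains no block $X_j$. Let $S$ be the join of the boundaries of the simplices on the sets $X_j$, $j\in U$. It is a sphere, possibly of dimension $-1$. Then $C_I$ is the union of the simplex on $X_U$ and the join of $S$ with the simplex on $F_T$. Both complexes are contractible, and they intersect in $S$. So $I$ is forbidden by Mayer--Vietoris, and we apply Proposition \ref{Cech}.
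\end{proof}

Define $\varphi:\Z\to\Z$ by $\varphi(y)=0$ if $0<y<n$, and $\varphi(y)=y$ otherwise.

\begin{prop}\label{bounds}Let $(x,z)$ be immaculate. Then:

1) if $z\geq0$, then $-m\leq\min_ix_i<-az$;

2) $-H-\tau<z<\tau$;

3) for each $1\leq i<d$ we have $\sum_{j=i+1}^d\varphi(x_j-x_i-1)<\tau-z$.
\end{prop}

\begin{proof}
1) If $\min x_i\geq-az$, then $(x,z)=z(h-ae)+\sum(x_i+az)f_i$ is effective. If $\min x_i<-m$, then Lemma \ref{nonzero} applies to $(x,z)=zh-me+\sum(x_i+m)f_i$, with $U=\{d+1\}$.

2) By 1), if $z\geq0$ then $az<m$. So $z<\tau$. The other inequality is the same statement for $K-(x,z)$.

3) Suppose that the inequality fails for some $i$. Put $q=x_i+1$ and $y_j=x_j-q$. Let $t_{d+1}=\tau$ if $-m<q<0$, and $t_{d+1}=0$ otherwise. Then $s_{d+1}:=q+at_{d+1}$ is either non-negative or at most $-m$. Further, put
\begin{gather*}
t_j=y_j\quad(1\leq j\leq i),\qquad s_j=0\quad(2\leq j\leq i),\\
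t_j=y_j-\varphi(y_j),\qquad s_j=-\varphi(y_j)\qquad(i<j\leq d),\\
s_1=z-t_{d+1}+\sum_{j=i+1}^d\varphi(y_j).
\end{gather*}
These numbers satisfy \eqref{coord}, and $s_1\geq0$ by our assumption. We have $t_i=-1$ and $t_j\geq0$ for $j>i$, so $\max T=i$. Also $U\subset\{i+1,\dots,d+1\}$, and $s_j\leq-n_j$ for $j\in U$ by the definition of $\varphi$. Finally, $U\ne\emptyset$ because $\sum_{j>i}\varphi(y_j)\geq\tau-z>0$. This contradicts Lemma \ref{nonzero}.
\end{proof}

Given an exceptional collection of line bundles on $Y$, define its {\it layer} $S_z\subset\Z^d$ as the set of $x$ such that $(x,z)$ is in the collection.

\begin{cor}\label{crude}
There are at most $H+\tau$ non-empty layers, and each has at most $(m+1)^d$ elements.
\end{cor}

\begin{proof}
By Proposition \ref{bounds} 2), the $z$-coordinates of two members of the collection differ by less than $H+\tau$. By part 1), the difference of two distinct elements of a layer, taken in the appropriate order, has a coordinate in $[-m,-1]$. So they are not congruent modulo $m+1$.
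\end{proof}

\begin{proof}[Proof of Theorem \ref{nonFano}]
Take $d=\rho-1$, $n_1=\dots=n_d=n$, $n_{d+1}=a=1$ and any $\theta\in\cA\cap\Gamma$. Then $H=dn+1$ and $m=\tau=1$. Apply \eqref{rankY} and Corollary \ref{crude}.
\end{proof}

\section{Maximal lengths of exceptional collections}\label{lengths}

For a finite sequence $x$ of real numbers put $\osc(x)=\max x_i-\min x_i$. For $0<u\leq v$ consider the centrally symmetric polytope
$$P(u,v)=\{x\in[-v,v]^d\mid\osc(x)\leq u\}.$$
Its part where $\min x_i\leq v-u$ has volume $du^{d-1}(2v-u)$, and the rest is a cube with side $u$. Hence
\begin{equation}\label{volP}\Vol P(u,v)=u^{d-1}\big(2dv-(d-1)u\big).\end{equation}

\begin{theo}\label{asympt}
Let $Y=Y^d_{n,m,k,a}$ and $V=2^{-d}\Vol P(n,m)$. There is a constant $C$, depending only on $d$, such that
$$kV-C\big(m^{d+1}+km^{d-1}\big)\leq l_s(Y)\leq l(Y)\leq kV+C\Big(m^{d+1}+\frac{km^d}a\Big).$$
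\end{theo}

For a collection which is not strong, we only have information about $L_\alpha-L_\beta$ with $\alpha<\beta$, and this leads to one-sided inequalities. The following lemma makes them two-sided without changing the constant $w$.

\begin{lemma}\label{twosided}
Let $w\geq0$, and let $g_1,\dots,g_\mu$ and $\Phi_1\leq\dots\leq\Phi_\mu$ be real numbers with
$$g_\alpha-g_\beta\leq w+\Phi_\beta-\Phi_\alpha\qquad\text{for }\alpha<\beta.$$
Then there are $\Psi_1\leq\dots\leq\Psi_\mu$ such that $\Psi_\mu-\Psi_1\leq\osc(g)+2(\Phi_\mu-\Phi_1)$ and
$$|g_\alpha-g_\beta|\leq w+\Psi_\beta-\Psi_\alpha\qquad\text{for }\alpha<\beta.$$
\end{lemma}

\begin{proof}
Put $G=g+\Phi$ and $M_\beta=\max_{\alpha\leq\beta}G_\alpha$. The assumption gives $M_\beta-w\leq G_\beta\leq M_\beta$ for all $\beta$. So for $\alpha<\beta$ we have
$$g_\beta-g_\alpha\leq G_\beta-G_\alpha\leq w+M_\beta-M_\alpha.$$
The sequence $M$ is non-decreasing, and $M_\mu-M_1\leq\osc(g)+\Phi_\mu-\Phi_1$. Take $\Psi=M+\Phi$.
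\end{proof}

\begin{proof}[Proof of Theorem \ref{asympt}]
The constants in $O(\cdot)$ depend only on $d$. Put $R=H+2\tau+dn$. We have
\begin{equation}\label{sizes}
H+\tau=k+O(m),\qquad R=O(k+m),\qquad1\leq\tau\leq2m/a,\qquad V\leq m^d.
\end{equation}
Steps 1--5 give the upper bound, and Step 6 gives the lower bound.

\smallskip

\noindent{\it Step 1.} We show that every immaculate $(x,z)$ satisfies
\begin{equation}\label{global}\osc(x)\leq dR.\end{equation}
For $i<d$ put $\psi_i(x)=\sum_{j=i+1}^d(x_j-x_i)$. Since $\varphi(y)\geq y+1-n$, parts 2) and 3) of Proposition \ref{bounds} give $\psi_i(x)\leq dn+\tau-z\leq R$. The same holds for $K-(x,z)$, so $-\psi_i(\kappa)-\psi_i(x)\leq R$. As $\psi_i(\kappa)\leq0$, we get $|\psi_i(x)|\leq R$. Thus $x_i$ is within $R$ of the mean of $x_{i+1},\dots,x_d$, and so $\osc(x_i,\dots,x_d)\leq\osc(x_{i+1},\dots,x_d)+R$. This implies \eqref{global}.

\smallskip

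\noindent{\it Step 2.} Let $(x,z)$ be immaculate, and let $1\leq i<j\leq d$. Suppose that $\osc(x_{i+1},\dots,x_d)\leq n+\Delta$ for some $\Delta\geq0$. We claim that
\begin{equation}\label{onesided}x_j-x_i\leq n+d\Delta+\tau-z.\end{equation}
Since $z<\tau$, we may assume that $x_j-x_i>n$. Put $y_p=x_p-x_i-1$ for $i<p\leq d$. Then $y_j\geq n$, so $\varphi(y_j)=y_j$. For all $p$ we have $y_p\geq y_j-n-\Delta\geq-\Delta$, and hence $\varphi(y_p)\geq-\Delta$. Proposition \ref{bounds} 3) now gives $y_j-d\Delta<\tau-z$, and \eqref{onesided} follows.

\smallskip

\noindent{\it Step 3.} Let $(L_1,\dots,L_\mu)$ be an exceptional collection, with $L_\alpha=(x^\alpha,z^\alpha)$. We prove the following statement by descending induction on $i=d,\dots,1$.

{\it There are a number $w\geq n$ with $w=n+O(\tau)$, and a sequence $\Phi_1\leq\dots\leq\Phi_\mu$ with $\Phi_\mu-\Phi_1=O(R)$, such that for all $\alpha<\beta$ the difference $(x,z)=L_\alpha-L_\beta$ satisfies}
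\begin{equation}\label{clock}
|z|\leq\tau+\Phi_\beta-\Phi_\alpha,\qquad\osc(x_i,\dots,x_d)\leq w+\Phi_\beta-\Phi_\alpha.
\end{equation}

For $i=d$ take $w=n$; the second inequality is then trivial. By Proposition \ref{bounds} 2), $z^\alpha-z^\beta<\tau$ for $\alpha<\beta$, and $\osc(z^1,\dots,z^\mu)\leq R$. So Lemma \ref{twosided}, applied to $(z^\alpha)$, the constant $\tau$ and the zero sequence, gives the first inequality.

Suppose that $w$ and $\Phi$ work for $i+1$. Apply Step 2 with $\Delta=w-n+\Phi_\beta-\Phi_\alpha$. For $j>i$ we obtain
$$x_j-x_i\leq w'+(d+1)(\Phi_\beta-\Phi_\alpha),\qquad\text{where }w'=n+d(w-n)+2\tau\geq w.$$
Hence Lemma \ref{twosided} applies to $g_\alpha=x^\alpha_j-x^\alpha_i$, the constant $w'$ and the sequence $(d+1)\Phi$. Moreover, $\osc(g)\leq dR$ by Step 1. We get a non-decreasing sequence $\Psi^j$ with $\Psi^j_\mu-\Psi^j_1=O(R)$ and
$$|x_j-x_i|\leq w'+\Psi^j_\beta-\Psi^j_\alpha.$$
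Then $w'$ and $\Phi+\sum_{j>i}\Psi^j$ work for $i$. From now on $w$ and $\Phi$ are those obtained for $i=1$.

\smallskip

\noindent{\it Step 4.} For a non-empty layer $S_z$, let $\alpha(z)$ and $\beta(z)$ be the first and the last index $\alpha$ with $z^\alpha=z$. Put
$$\epsilon_z=w-n+2+\Phi_{\beta(z)}-\Phi_{\alpha(z)}.$$
If $z'\geq z+\tau$, then $\beta(z)<\alpha(z')$ by Proposition \ref{bounds} 2). So the intervals $[\alpha(z),\beta(z)]$ are pairwise disjoint as $z$ runs over a residue class modulo $\tau$. There are at most $R$ non-empty layers, and therefore
\begin{equation}\label{sumeps}
\sum_z\epsilon_z\leq R(w-n+2)+\tau(\Phi_\mu-\Phi_1)=O(\tau R).
\end{equation}

\smallskip

\noindent{\it Step 5.} We show that every non-empty layer satisfies
\begin{equation}\label{layer}|S_z|\leq V+O(\epsilon_zm^{d-1}).\end{equation}
If $\epsilon_z>m$, this follows from Corollary \ref{crude}. Suppose that $\epsilon_z\leq m$.

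Take $\alpha<\beta$ with $z^\alpha=z^\beta=z$, and put $x=x^\alpha-x^\beta$. By \eqref{clock}, $\osc(x)\leq n+\epsilon_z-2$. By Proposition \ref{bounds} 1), $-m\leq\min x_i<0$. Hence $\max x_i<n+\epsilon_z-2$, and both $x$ and $-x$ lie in $P(n+\epsilon_z-2,m+\epsilon_z-2)$.

The set $A=S_z+[0,1]^d$ has volume $|S_z|$, and by the above $A-A\subset P(n+\epsilon_z,m+\epsilon_z)$. The Brunn--Minkowski inequality for compact sets gives $\Vol(A-A)\geq2^d\Vol(A)$. So
$$|S_z|\leq2^{-d}\Vol P(n+\epsilon_z,m+\epsilon_z),$$
and \eqref{layer} follows from \eqref{volP}.

Now sum \eqref{layer} over the non-empty layers. By Corollary \ref{crude}, \eqref{sumeps} and \eqref{sizes},
$$\mu\leq(H+\tau)V+O(\tau Rm^{d-1})\leq kV+O\big(m^{d+1}+km^d/a\big).$$

\smallskip

\noindent{\it Step 6.} For the lower bound we may assume that $k>dn$, since otherwise $kV\leq dm^{d+1}$. It suffices to prove that
\begin{equation}\label{acyclic}
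H^{>0}\big((x,z)\big)=0\qquad\text{for }x\in P(n_2,m)\cap\Z^d,\quad z\geq-(k-dn).
\end{equation}
Indeed, by Lemma \ref{average} some shift of $\frac12P(n_2,m)$ contains a set $S$ of at least $2^{-d}\Vol P(n_2,m)=V-O(m^{d-1})$ lattice points. By \eqref{acyclic}, Lemma \ref{order} applies to $S\times\{1,\dots,k-dn\}$, and this gives the required bound.

First consider any $r\in\Z^\Omega$ whose support $I$ is forbidden and does not contain $X_1$. By Lemma \ref{forbidden} 2) and Proposition \ref{variety}, $I$ is a union of sets \eqref{primitive}. So $I=F_T\cup X_U$ with $d+1\notin T$ and $1\notin U$. If $I\neq\emptyset$, then $T$ and $U$ are non-empty and $i:=\min T<\min U$. The relation $h-f_j-(h-f_j)=0$ and Lemma \ref{forbidden} 3) show that $T\cap U=\emptyset$. Let $\sum r_\sigma E_\sigma=(x,z)$. By \eqref{coord} we have $x_i<q\leq s_{d+1}$, and $x_j\geq q-s_j$ for $j\in U$, $j\leq d$. Thus
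\begin{equation}\label{shape}
x_j-x_i>-s_j\geq n_j\quad\text{if }j\in U,\ j\leq d;\qquad\qquad x_i<-m\quad\text{if }d+1\in U.
\end{equation}

Now let $x\in P(n_2,m)$, and suppose that $(x,z)=\sum r_\sigma E_\sigma$, where $I=\supp(r)$ is forbidden and non-empty. By \eqref{shape}, $I$ must contain $X_1$. Put $r'_\sigma=-1-r_\sigma$. Then $r'$ defines the line bundle $(x',z')=(-\kappa-x,-H-z)$. Its support $\Omega\setminus I$ is forbidden and misses $X_1$, so the previous paragraph applies to $r'$. We get $s'_1\geq0$ and $t'_{d+1}\geq0$. For each $2\leq j\leq d$, either $s'_j\geq0$, or for some $i<j$
$$-s'_j<x'_j-x'_i=(\kappa_i-\kappa_j)-(x_j-x_i)\leq n_j+n.$$
Therefore
$$-H-z=z'\geq-\sum_{j=2}^d(n_j+n)=-(H-k-1)-(d-1)n.$$
So $z\leq-k-1+(d-1)n<-(k-dn)$. This proves \eqref{acyclic} and the theorem.
\end{proof}

\begin{lemma}\label{product}
For any toric variety $Y$ we have
$$2l_s(Y)\leq l_s(Y\times\PP^1)\leq l(Y\times\PP^1)\leq2l(Y).$$
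\end{lemma}

\begin{proof}
For the first inequality take exterior products with $\cO$ and $\cO(1)$. For the last one, let $(L_\alpha\boxtimes\cO(p_\alpha))$ be an exceptional collection. A line bundle of even degree on $\PP^1$ is not immaculate. So by the K\"unneth formula the $L_\alpha$ with $p_\alpha$ of a given parity form an exceptional collection on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $d\geq2$ and $\xi\in(0,1]$. For large $a$ take $n=a^2$, $m=\lceil n/\xi\rceil+a$ and any $k\geq a^3$, and let $Y=Y^d_{n,m,k,a}$. By \eqref{rankY}, $\rk K_0(Y)=kmn^{d-1}(1+O(1/n))$. By Theorem \ref{asympt} and \eqref{volP}, both $l(Y)/\rk K_0(Y)$ and $l_s(Y)/\rk K_0(Y)$ are equal to
\begin{equation}\label{limit}\frac{2d-(d-1)\xi}{2^d}+O(1/a),\end{equation}
where the constant depends only on $d$ and $\xi$.

1) Take $d=\rho-1$ and $\xi=1$. The main term of \eqref{limit} is $c_\rho$. Fix $a$ so large that \eqref{limit} is less than $c$ for all $k\geq a^3$. As $k$ varies, $\dim Y$ takes all sufficiently large values.

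2) As $\xi$ runs over $(0,1]$, the main term of \eqref{limit} runs over $[c_{d+1},c_d)$. For $2\leq d\leq\rho-1$ these intervals cover $[c_\rho,1)$. Given $c$ in this range, choose $d$ and $\xi$ accordingly, put $k=a^3$ and let $a\to\infty$. By Lemma \ref{product}, the varieties $Y\times(\PP^1)^{\rho-1-d}$ form the required sequence. For $c=1$ take $Y_i=(\PP^i)^\rho$.
\end{proof}

\section{Strong exceptional collections of length greater than $c_\rho\rk K_0(Y)$}\label{strong}

In this section $Y$ is a toric nef-Fano DM stack of dimension $\nu$ with Picard number $\rho=d+1\geq3$. We use the notation of Section \ref{stacks}. Let
$$\pi:\Pic_\R(Y)\to\hPic:=\Pic_\R(Y)/\R K$$
be the projection, and put $u_\sigma=\pi(E_\sigma)$. These vectors span the $d$-dimensional space $\hPic$, and their sum is zero. By \eqref{Gale},
\begin{equation}\label{affine}
\sum b_\sigma u_\sigma=0\iff b=(g(v_\sigma))_\sigma\text{ for an affine function }g\text{ on }N_\R.
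\end{equation}
Normalize the volume on $\Pic_\R(Y)$ as in Lemma \ref{average}. Normalize the volume on $\hPic$ so that the isomorphism $(\pi,\lambda):\Pic_\R(Y)\to\hPic\times\R$ preserves volumes.

\begin{defi}
A bounded open convex set $B=-B\subset\hPic$ is {\rm admissible} if $\sum r_\sigma u_\sigma\notin B$ for every $r\in\Z^{\Sigma(1)}$ whose support is forbidden and different from $\emptyset$ and $\Sigma(1)$.
\end{defi}

\begin{lemma}\label{window}
If $B$ is admissible, then $l_s(Y)\geq2^{-d}\Vol(B)$.
\end{lemma}

\begin{proof}
The set $W=\{D\in\Pic_\R(Y)\mid\pi(D)\in\frac12B,\ 0<\lambda(D)<1\}$ has volume $2^{-d}\Vol(B)$. Let $L=\sum r_\sigma E_\sigma$ be the difference of two line bundles in a shift of $W$. Then $\lambda(L)>-1$, so $\supp(r)\ne\Sigma(1)$ by \eqref{lambda}. Also $\pi(L)\in B$. Hence $\supp(r)$ is empty or not forbidden, and $H^{>0}(L)=0$. Apply Lemmas \ref{average} and \ref{order}.
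\end{proof}

Suppose that an affine function $g$ takes both signs on $Q$. Project $\partial Q$ radially from an interior point of $Q$ at which $g$ vanishes. Since $Q$ is convex, this identifies $\partial Q$ with a sphere, and the loci $g<0$ and $g>0$ with opposite open hemispheres. We will use this twice.

\begin{lemma}\label{halfspace}
Let $\sum b_\sigma u_\sigma=0$, where all $b_\sigma$ are non-zero. If $I=\{\sigma\mid b_\sigma<0\}$ is forbidden, then $I=\emptyset$ or $I=\Sigma(1)$.
\end{lemma}

\begin{proof}
Take $g$ as in \eqref{affine}, and suppose that both signs occur. In each simplex of $\partial Q$, shrink linearly to zero the barycentric coordinates at the vertices outside $I$, rescaling the other coordinates proportionally. This is a deformation retraction of $\partial Q\cap\{g<0\}$ onto $C_I$. An open hemisphere is contractible, so $I$ is not forbidden.
\end{proof}

Consider the open zonotope
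$$Z=\Big\{\sum\delta_\sigma u_\sigma\ \Big|\ -1<\delta_\sigma<0\Big\}\subset\hPic.$$

\begin{lemma}\label{Zadm}The set $Z$ is admissible.\end{lemma}

\begin{proof}
We have $Z=-Z$ because $\sum u_\sigma=0$. Suppose that $\sum r_\sigma u_\sigma=\sum\delta_\sigma u_\sigma$ with $r_\sigma\in\Z$ and $-1<\delta_\sigma<0$. The number $b_\sigma=r_\sigma-\delta_\sigma$ is negative on $\supp(r)$ and positive elsewhere. Apply Lemma \ref{halfspace}.
\end{proof}

For $y\in Q$ let $f(y)$ be the number of vertices of the polytope
$$\Pi_y=\Big\{b\in\R_{\geq0}^{\Sigma(1)}\ \Big|\ \sum b_\sigma=1,\quad\sum b_\sigma v_\sigma=y\Big\}.$$
If $y$ is in the interior of $Q$, then $\Pi_y$ contains a point with positive coordinates, so $\dim\Pi_y=|\Sigma(1)|-\nu-1=d$. For such $y$ we therefore have $f(y)\geq d+1$, with equality only if $\Pi_y$ is a simplex.

\begin{lemma}\label{integral}We have
$$\Vol(Z)=\nu!\int_Qf(y)\,dy\geq(d+1)\rk K_0(Y).$$
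\end{lemma}

\begin{proof}
By the formula for the volume of a zonotope \cite{Sh}, $\Vol(Z)$ is the sum, over all $d$-element subsets $J\subset\Sigma(1)$, of the volumes of the parallelepipeds spanned by $u_\sigma$, $\sigma\in J$. With our normalization, the term for $J$ is the order of the group
$$\Pic(Y)\Big/\Big(\Z K+\sum_{\sigma\in J}\Z E_\sigma\Big)$$
if this group is finite, and zero otherwise. Put $T=\Sigma(1)\setminus J$, so that $|T|=\nu+1$. By \eqref{Gale}, this group is the cokernel of the square matrix with rows $(v_\sigma,1)$, $\sigma\in T$. Hence
$$\Vol(Z)=\nu!\sum_{|T|=\nu+1}\Vol(\conv(v_T)).$$
The vertices of $\Pi_y$ are those $b\in\Pi_y$ for which the points $v_\sigma$ with $b_\sigma>0$ are affinely independent. So for $y$ outside finitely many hyperplanes, $f(y)$ is the number of $\nu$-dimensional simplices $\conv(v_T)$, $|T|=\nu+1$, containing $y$. This proves the equality. The inequality follows from \eqref{rank}.
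\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Lemmas \ref{window}, \ref{Zadm} and \ref{integral} give
\begin{equation}\label{weak}l_s(Y)\geq2^{-d}\Vol(Z)\geq\frac{d+1}{2^d}\rk K_0(Y)=c_\rho\rk K_0(Y).\end{equation}
It remains to exclude equality. The non-zero vectors $u_\sigma$ span $\hPic$ and sum to zero, so they generate at least $d+1$ distinct rays.

\smallskip

{\it Case 1: there are at least $d+2$ rays.} For any $b\in\Pi_y$, the map $\chi\mapsto(b_\sigma+\chi(u_\sigma))_\sigma$ identifies
$$\{\chi\in\hPic^\vee\mid b_\sigma+\chi(u_\sigma)\geq0\text{ for all }\sigma\}$$
with $\Pi_y$, by \eqref{affine}. Choose a Euclidean norm on $\hPic$. Put $b_\sigma=\epsilon\|u_\sigma\|$ if $u_\sigma\ne0$ and $b_\sigma=\epsilon$ otherwise, where $\epsilon>0$ is such that $\sum b_\sigma=1$. The resulting polytope is circumscribed about the ball of radius $\epsilon$, and it has one facet for each ray. These facets persist under small changes of $b$. The map $b\mapsto\sum b_\sigma v_\sigma$ from the hyperplane $\sum b_\sigma=1$ to $N_\R$ is open. So for $y$ in a non-empty open subset of $Q$ the polytope $\Pi_y$ is not a simplex. By Lemma \ref{integral}, the second inequality in \eqref{weak} is strict.

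\smallskip

{\it Case 2: there are exactly $d+1$ rays.} We show that $l_s(Y)=\rk K_0(Y)$, which is enough since $c_\rho<1$. Let $\Omega_0,\dots,\Omega_d$ be the sets of those $\sigma$ for which $u_\sigma$ generates the respective ray. Put $w_j=\sum_{\sigma\in\Omega_j}u_\sigma$. Then $w_0+\dots+w_d=0$, and $w_1,\dots,w_d$ is a basis. For $\sigma\in\Omega_j$ we have $u_\sigma=\gamma_\sigma w_j$, where $\gamma_\sigma>0$ and $\sum_{\sigma\in\Omega_j}\gamma_\sigma=1$.

We first check that a primitive collection $J$ which meets $\Omega_j$ contains it. Suppose that $\sigma,\sigma'\in\Omega_j$, with $\sigma\in J$ and $\sigma'\notin J$. By \eqref{affine} there is an affine function $g$ with $g(v_\sigma)>0>g(v_{\sigma'})$ which vanishes at all the other marked vectors. The set $J'=J\setminus\{\sigma\}$ is a non-empty face, and $g$ vanishes on $\conv(v_{J'})$. By the description of hemispheres above, the barycenter of $\conv(v_{J'})$ is a limit of points of $\partial Q$ with $g>0$. Each such point lies in a simplex of $\partial Q$ having $v_\sigma$ as a vertex, hence so does the barycenter. That simplex contains $\conv(v_{J'})$ as a face. So $J$ is a face, a contradiction.

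Next, we claim that the parallelepiped
$$B=\{\xi_1w_1+\dots+\xi_dw_d\mid-1<\xi_j<1\}$$
is admissible. Suppose that $\sum r_\sigma u_\sigma\in B$ and that $I=\supp(r)$ is forbidden. By Lemma \ref{forbidden} 2) and the previous paragraph, each $\Omega_j$ is contained in $I$ or disjoint from it. Accordingly, the number $\bar r_j=\sum_{\sigma\in\Omega_j}\gamma_\sigma r_\sigma$ is at most $-1$ or at least $0$. Since
$$\sum r_\sigma u_\sigma=\sum_{j=1}^d(\bar r_j-\bar r_0)w_j,$$
we have $|\bar r_j-\bar r_0|<1$ for all $j$. So either all $\Omega_j$ lie in $I$, or all are disjoint from it. Put $b_\sigma=-1$ for $\sigma\in I$ and $b_\sigma=1$ otherwise. Then $\sum b_\sigma u_\sigma=\pm\sum w_j=0$, and Lemma \ref{halfspace} gives $I=\emptyset$ or $I=\Sigma(1)$. The claim is proved.

Finally, $Z$ is the sum of the open segments $(-w_j,0)$, $0\leq j\leq d$. Any $d$ of the vectors $w_j$ span a parallelepiped of volume $2^{-d}\Vol(B)$. By Lemmas \ref{window} and \ref{integral},
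$$l_s(Y)\geq2^{-d}\Vol(B)=\frac{\Vol(Z)}{d+1}\geq\rk K_0(Y).$$
This completes the proof.
\end{proof}

\end{document}
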